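\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Full symmetric Toda system:\\ QR-solution beyond the DLNT-family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flows of the Deift--Li--Nanda--Tomei integrals of the full symmetric Toda system are known to be solved by QR decomposition. We include this family, as the case $k=1$, in a series of complete commutative families $\F_k$, $1\le k\le n/2$. The flow of every generator of $\F_k$ is solved by a QR decomposition, preceded in general by a Birkhoff factorization. We then find the limits of the method for the Chernyakov--Sorin integrals $\Delta_k(L^m)/\Delta_k(L)$, where $\Delta_k$ is the corner minor of order $k\le n/2$ and $m\ge2$. The QR decomposition of matrix exponentials solves their flows exactly when $m=2$, $k=1$ or $(n,k)=(4,2)$. The flows are Liouville integrable with rational integrals exactly when $m\le3$, $k=1$ or $n-k\le3$.
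\end{abstract}

\tableofcontents

\section{Introduction}

The full symmetric Toda system is the equation $\dot L=[L_+-L_-,L]$ on real symmetric $n\times n$ matrices, where $L_\pm$ are the strictly upper and lower triangular parts of $L$. Like the open Toda chain \cite{Sy}, it is solved by decomposing $\exp(tL_0)$ into a triangular and an orthogonal factor. It is also Liouville integrable: Deift, Li, Nanda and Tomei \cite{DLNT} completed the spectral invariants of $L$ to a maximal commutative family, the \emph{chopping} or \emph{DLNT integrals}. Chernyakov, Sharygin and Talalaev \cite{CST} proved that the flow of every DLNT integral is again given by the QR decomposition of a matrix exponential.

The DLNT family accounts for only about half of the integrals of the system. A second commutative family for $n=4$ was found by Ercolani, Flaschka and Singer \cite{EFS}, and noncommutative integrability was proved by Gekhtman and Shapiro \cite{GS} (see also \cite{RS}). Chernyakov and Sorin \cite{CS} described two commutative families for $n=4,5$, and gave simple formulas for additional integrals for all $n$:
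\begin{equation}\label{eq:H}
H_{k,m}(L)=\frac{\Delta_k(L^m)}{\Delta_k(L)}.
\end{equation}
Here $\Delta_k$ is the upper right minor of order $k$. Throughout the paper $1\le k\le n/2$ and $m\ge2$.

Each $H_{k,m}$ generates a flow that commutes with the Toda flow, and it is natural to ask whether the QR method solves these flows too. For $n=4$, $k=m=2$ a Lax form is computed in \cite{CST}. The recent integration and linearization results \cite{CST2,MT} concern the Toda flow itself. We know of no earlier general result on the flows of \eqref{eq:H} with $k\ge2$. In this paper we extend the QR-solution to complete commutative families that contain $H_{k,2}$ and $H_{k,3}$. We also prove that for $k\ge2$ and $m\ge4$ no complete rational family contains $H_{k,m}$, apart from three pairs $(n,k)$.

\subsection{Composition and main results of the paper}

Section \ref{sect:prelim} recalls the Poisson structure and the chopping procedure. In section \ref{sect:int} we border $L$ to a Lax matrix of size $n+k$ with a spectral parameter, and use it to define a family $\F_k$ of rational integrals. In section \ref{sect:qr} we solve the flows of its generators and prove that it is commutative and complete (Theorems \ref{th:qr} and \ref{th:family}). The family $\F_1$ is the DLNT family.

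In section \ref{sect:cs} we classify the flows of \eqref{eq:H} (Theorem \ref{th:class}). We call a QR-solution \emph{elementary} if the matrix to be decomposed is a product of exponentials $e^{tY}$, as in \cite{CST}. The result is shown below; each line excludes the cases of the lines above it.
\begin{center}
\begin{tabular}{l|c|c}
 & Liouville & elementary\\
 & integrable & QR-solution\\ \hline
$m=2$, or $k=1$, or $(n,k)=(4,2)$ & yes & yes\\
$m=3$ (solved by Theorem \ref{th:qr}) & yes & no\\
$(n,k)=(5,2)$ or $(6,3)$ & yes & no\\
all other cases & no & no
\end{tabular}
\end{center}
Section \ref{sect:concl} lists what remains open. The appendix contains the version of the Morales-Ruiz--Ramis theorem that we need.

Several of our tools are classical. The use of Casimir functions of parabolic subalgebras comes from \cite{DLNT,EFS}. The solution of Lax equations by Birkhoff factorization is due to Reyman and Semenov-Tian-Shansky \cite{RSTS}, and our bordered matrix has the shape of the Lax matrices of symmetric pairs used for tops in \cite{RSTS,BRS}. Other constructions with a parameter appear in \cite{GS}, for Lie algebras not of type $A$, and in \cite{T}, for the chopping integrals.

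\section{Preliminaries}\label{sect:prelim}

\subsection{Full symmetric Toda system and Borel invariants}

Let $Symm_n$ be the space of real symmetric $n\times n$ matrices. We do not fix the trace. It is a Casimir function, so all solution formulas below apply to traceless matrices as they stand. Let $B_-\subset GL_n$ be the lower triangular group, $\bb$ its Lie algebra, and $M:\gl_n\to\mathfrak{so}_n$ the projection along $\bb$. Gradients on $\gl_n$ are defined by $df=\Tr(\nabla f\,dX)$. The trace form identifies $Symm_n$ with $\bb^*$, which gives the Poisson bracket
\[
\{f,f'\}(L)=\Tr\bigl(L\,[\nabla f-M\nabla f,\ \nabla f'-M\nabla f']\bigr).
\]
The Toda Hamiltonian is $\frac12\Tr L^2$. Generic symplectic leaves have dimension $2\lfloor n^2/4\rfloor$ and codimension $\lceil n/2\rceil$ \cite{DLNT}. Accordingly, a commutative family is called \emph{complete} if it contains
\[
\nu_n=\lfloor n^2/4\rfloor+\lceil n/2\rceil=\sum_{0\le j\le n/2}(n-2j)
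\]
independent functions. We call a Hamiltonian \emph{Liouville integrable} if it commutes with a complete commutative family of rational functions on $Symm_n$.

Invariance always refers to conjugation. Over $\C$ the set $B_-SO_n$ is dense in $GL_n$, so a generic matrix is $B_-$-conjugate to a symmetric one. Hence independent $B_-$-invariant rational functions remain independent on $Symm_n$. The next lemma is a standard form of the Adler--Kostant--Symes scheme.

\begin{lemma}\label{lem:aks}
Let $f$ and $f'$ be $B_-$-invariant rational functions on $\gl_n$.
\begin{enumerate}
\item The Hamilton equation of $f$ is $\dot L=[M\nabla f(L),L]$.
\item If $f$ is invariant under a group whose Lie algebra contains all values of $\nabla f'$, then $\{f,f'\}=0$.
\item Let $L_0\in Symm_n$, and let $g(t)$ be a real invertible matrix such that $\dot gg^{-1}-\nabla f(gL_0g^{-1})\in\bb$. Write $g=RQ$ with smooth $R(t)\in B_-$ and $Q(t)\in SO_n$. Then $QL_0Q^T$ is a trajectory of $f$.
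\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Tr(L[\nabla f,\bb])=0$ by invariance, and $L\perp\mathfrak{so}_n$. So for any function $f'$
\[
\{f,f'\}=-\Tr(L[M\nabla f,\nabla f'])=\Tr([M\nabla f,L]\nabla f'),
\]
which proves 1. If $f'$ is invariant too, this equals $-\Tr(L[\nabla f,\nabla f'])$, which proves 2. Finally, $\nabla f$ is $B_-$-equivariant, so
\[
\dot QQ^{-1}=R^{-1}\dot gg^{-1}R-R^{-1}\dot R\equiv\nabla f(QL_0Q^T)\pmod{\bb}.
\]
Thus $\dot QQ^{-1}=M\nabla f(QL_0Q^T)$, which proves 3.
\end{proof}

\subsection{Chopping procedure}

For $j\le n/2$ let $u_j$ consist of the first $j$ rows of the unit matrix, and $v_j$ of its last $j$ columns. Then $u_jv_j=0$ and $\Delta_j(X)=\det(u_jXv_j)$. Let $\PP_j\supset B_-$ be the stabilizer of the flag $\im v_j\subset\ker u_j$, and let $\pp_j$ be its Lie algebra. An element $p\in\PP_j$ is block lower triangular, with diagonal blocks $p_1,p_2,p_3$ of sizes $j,n-2j,j$, and
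\begin{equation}\label{eq:cov}
u_j\,pXp^{-1}v_j=p_1(u_jXv_j)p_3^{-1}.
\end{equation}
In particular $\PP_0=GL_n$.

The DLNT integrals are the coefficients of the monic polynomials
\begin{equation}\label{eq:chi}
\chi_0(\mu)=\det(\mu-X),\qquad
\chi_j(\mu)=\chi_0(\mu)\,\frac{\Delta_j\bigl((\mu-X)^{-1}\bigr)}{\Delta_j(X)}
\end{equation}
of degrees $n-2j$. Their $\nu_n$ non-leading coefficients are independent \cite{DLNT}. By Jacobi's formula, $\pm\Delta_j\chi_j$ is the minor of $\mu-X$ in rows $1,\dots,n-j$ and columns $j+1,\dots,n$. Consequently, if $X$ is split into blocks of sizes $k,n-2k,k$, then $\chi_k,\chi_{k+1},\dots$ are the polynomials $\chi_0,\chi_1,\dots$ of the Schur complement $X_{22}-X_{23}X_{13}^{-1}X_{12}$ (see \cite{EFS,GS}).

\section{First integrals of the Toda system}\label{sect:int}

\subsection{Two series of parabolic Casimir functions}

Along with $\chi_j$ we use the monic polynomials of degree $j$
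\[
\omega_j(\mu)=\frac{\Delta_j(\mu X-X^2)}{\Delta_j(X)},\qquad\omega_j(0)=(-1)^jH_{j,2}.
\]

\begin{lemma}\label{lem:cas}
The functions $H_{j,m}$ and the coefficients of $\chi_j$ and $\omega_j$ are $\PP_j$-invariant. If $j\le l\le n/2$, the coefficients of $\chi_l$ have gradients in $\pp_j$, and the coefficients of $\omega_j$ have gradients in $\pp_l$.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq:cov}. The polynomial $\chi_l$ does not depend on the last $l$ rows or the first $l$ columns of $X$. So its gradient $Y$ satisfies $u_jY=0$ and $Yv_j=0$, whence $Y\in\pp_j$. The gradient of $\omega_j$ is a sum of terms of the form $v_jCu_j$, $Xv_jCu_j$ and $v_jCu_jX$. Each of them vanishes on $\ker u_l$ or takes values in $\im v_l$, so it lies in $\pp_l$.
\end{proof}

\subsection{The bordered Lax matrix and the family $\F_k$}

Fix $k$ and write $u=u_k$, $v=v_k$. For $X$ with $\Delta_k(X)\ne0$ put
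\begin{equation}\label{eq:lax}
G=uXv,\quad w=G^{-1}u,\quad J=wX^2v,\qquad
\LL(X;z)=\begin{pmatrix}X&zv\\ zw&-J\end{pmatrix}.
\end{equation}
Conjugating $X$ by $p\in\PP_k$ conjugates $\LL$ by $\diag(p,p_3)$. Therefore the polynomial
\begin{equation}\label{eq:D}
D(\mu,\eta)=\det(\mu-\LL)=\chi_0(\mu)\det\bigl(\mu+J-\eta\,w(\mu-X)^{-1}v\bigr),\qquad\eta=z^2,
\end{equation}
is $\PP_k$-invariant. We define $\F_k$ as the algebra generated by the coefficients of
\[
D,\qquad\omega_1,\dots,\omega_k,\qquad\chi_0,\qquad\chi_k,\chi_{k+1},\dots
\]

\begin{remark}\label{rem:k1}
For $k=1$ we have $D=(\mu+J)\chi_0-\eta\chi_1$ and $\omega_1=\mu-J$. Moreover $\chi_1/\chi_0=\mu^{-2}+\sum_{m\ge2}H_{1,m}\mu^{-m-1}$, so all $H_{1,m}$, including $J=H_{1,2}$, are polynomials in the coefficients of $\chi_0$ and $\chi_1$. Thus $\F_1$ is the algebra of DLNT integrals.
\end{remark}

\subsection{Independence of the integrals}

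Put $y=\mu^3-\eta$. Let $\mathcal D$ be the affine space of polynomials in $\mu,y$ that have total degree at most $n-k$, degree at most $k$ in $y$, and coefficient $1$ at $y^k\mu^{n-2k}$. Counting monomials gives
\[
\dim\mathcal D=(k+1)(n-k)-\tfrac12k(k-1).
\]

\begin{Prop}\label{prop:ind}
The polynomial $D$ lies in $\mathcal D$, and $(-1)^kH_{k,3}$ is the coefficient of $\mu^{n-k}$ in $D(\mu,\mu^3)$. The algebra $\F_k$ contains $\nu_n$ independent functions.
\end{Prop}

\begin{proof}
Take the basis formed by the columns of $Xv$, a basis of $\ker u\cap\ker uX$, and the columns of $v$. It shows that $X$ is $\PP_k$-conjugate to a matrix
\begin{equation}\label{eq:nf}
\begin{pmatrix}J&0&1\\ V&X'&0\\ C&U&0\end{pmatrix}.
\end{equation}
For this matrix $G=1$, the Schur complement is $X'$, and $K:=uX^3v=J^2+C$. Block elimination shows that $S=u(\mu-X)^{-1}v$ satisfies
\[
S^{-1}=\mu^2-\mu J-C-U(\mu-X')^{-1}V,\qquad\chi_0\det S=\det(\mu-X').
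\]
Hence $D=\det(\mu-X')\det\bigl(S^{-1}(\mu+J)-\eta\bigr)$, where
\[
S^{-1}(\mu+J)-\eta=y-\mu K-CJ-UV-U(\mu-X')^{-1}(X'V+VJ).
\]
Equivalently,
\begin{equation}\label{eq:small}
D=\det\left[\begin{pmatrix}y-\mu K&0\\0&\mu\end{pmatrix}-Z\right],\qquad
Z=\begin{pmatrix}CJ+UV&U\\ X'V+VJ&X'\end{pmatrix}.
\end{equation}
So $D\in\mathcal D$, with top homogeneous part $\mu^{n-2k}\det(y-\mu K)$. Since $\det K=H_{k,3}$, the first statement follows.

Next we show that $X\mapsto D$ is a dominant map to $\mathcal D$. The map $(J,C,U,V,X')\mapsto(K,Z)$ has invertible differential at $(1,0,0,0,0)$, so we may treat $K$ and $Z$ as free variables. Take $K=\diag(c_1,\dots,c_k)$ with distinct $c_i$, and let $Z$ have ones just below the diagonal and zeros elsewhere. Put $l_i=y-c_i\mu$ for $i\le k$, and $l_i=\mu$ for $k<i\le n-k$. At this point
\[
\frac{\partial D}{\partial Z_{ij}}=\pm\prod_{a<i}l_a\prod_{a>j}l_a\qquad(i\le j).
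\]
Fix $d<n-k$ and consider the products of degree $d$ with $i=1,\dots,\min(d,k)+1$. For $i\le k$, the form $l_i$ does not divide the $i$-th product but divides all later ones. So these products are linearly independent, and they span the forms of degree $d$ whose degree in $y$ is at most $k$. The derivatives in $c_1,\dots,c_k$ supply the $k$ directions of top degree. This proves dominance.

Finally, conjugate \eqref{eq:nf} by $\diag(\Pi a,b,a)$, where $a\in GL_k$, $b\in GL_{n-2k}$, and $\Pi$ is the antidiagonal permutation matrix. The polynomial $D$ does not change. The polynomial $\omega_j$ becomes the characteristic polynomial of the lower right $j\times j$ block of $aJa^{-1}$, and $\chi_k,\chi_{k+1},\dots$ become the chopping polynomials of $bX'b^{-1}$.

The characteristic polynomials of the $k$ nested principal blocks of a $k\times k$ matrix have independent coefficients \cite{KW}, and so do the chopping polynomials. Hence the coefficients of $\omega_1,\dots,\omega_{k-1}$ and of $\chi_l$, $l>k$, are independent along a generic $\PP_k$-orbit, on which $D$ is constant. Altogether we get
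\[
\dim\mathcal D+\tfrac12k(k-1)+\sum_{k<l\le n/2}(n-2l)=\nu_n
\]
independent functions.
\end{proof}

\section{Lax representations and solutions}\label{sect:qr}

\subsection{QR-decomposition for the parabolic Casimir functions}

The following lemma applies to all coefficients of $\chi_j$ and $\omega_j$. For $\chi_j$ it is the theorem of \cite{CST}.

\begin{lemma}\label{lem:qr}
Let $f$ be $\PP_j$-invariant with $\nabla f\in\pp_j$, and let $f_0$ be $GL_n$-invariant. The trajectory of $f+f_0$ through $L_0$ is $Q(t)L_0Q(t)^T$, where
\[
e^{t\nabla f(L_0)}e^{t\nabla f_0(L_0)}=R(t)Q(t),\qquad Q(0)=1.
\]
\end{lemma}

\begin{proof}
Denote the left side by $g$, and put $X=gL_0g^{-1}$. The second factor of $g$ commutes with $L_0$, and the first lies in $\PP_j$. So $\nabla f(X)=\nabla f(L_0)$ and $\dot gg^{-1}=\nabla f(X)+\nabla f_0(X)$. Now apply Lemma \ref{lem:aks}.
\end{proof}

\subsection{QR-decomposition for the spectral invariants of $\LL$}

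Let $\Phi(z,Y)=\sum_jz^{-2j}\Phi_j(Y)$ be a finite sum, where the $\Phi_j$ are real invariant polynomials on $\gl_{n+k}$. Let $H_\Phi(X)$ be the coefficient of $z^0$ in $\Phi(z,\LL(X;z))$. Every linear combination of the coefficients of $D$ has this form, and in particular $H_{k,3}$ does.

Given $L_0\in Symm_n$ with invertible $G=uL_0v$, put $\Psi(z)=\nabla\Phi(z,\LL(L_0;z))$. For small $|t|$ there is a unique Birkhoff factorization
\begin{equation}\label{eq:birk}
e^{t\Psi(z)}=g_-(z,t)^{-1}g_+(z,t),\qquad g_-(\infty,t)=1,
\end{equation}
with $g_+$ holomorphic and invertible for $|z|\le1$, and $g_-$ for $1\le|z|\le\infty$. The factors are analytic in $t$. Conjugation by $\diag(1_n,-1_k)$ acts on $\LL$ and $\Psi$ as $z\mapsto-z$, and by uniqueness it acts in the same way on $g_\pm$. Uniqueness also shows that $g_\pm$ have real coefficients. Hence
\[
g_+(0,t)=\diag(g_1(t),g_2(t))
\]
with real blocks of sizes $n$ and $k$.

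\begin{Th}\label{th:qr}
The trajectory of $H_\Phi$ through $L_0$ is $L(t)=Q(t)L_0Q(t)^T$, where $Q(0)=1$ and
\begin{equation}\label{eq:main}
\diag\bigl(Gg_2(t)^{-1}G^{-1},\ 1_{n-2k},\ g_2(t)^{-1}\bigr)\,g_1(t)=R(t)Q(t).
\end{equation}
The polynomial $D$ is constant along this trajectory.
\end{Th}

\begin{proof}
Since $\Psi$ commutes with $\LL=\LL(L_0;z)$, we can put $\LL_t=g_+\LL g_+^{-1}=g_-\LL g_-^{-1}$. This function of $z$ is entire, and $\LL_t-\LL$ is bounded at infinity. Therefore
\[
\LL_t=\begin{pmatrix}X&zv\\ zw&-Y\end{pmatrix},\qquad X=g_1L_0g_1^{-1},\quad Y=g_2J(L_0)g_2^{-1},
\]
with constant $w=G^{-1}u$. Put $\Psi_t=\nabla\Phi(z,\LL_t)$. By the symmetry $z\mapsto-z$, its coefficients at $z^0$ and $z^{-1}$ have the form
\[
\begin{pmatrix}\Psi'&0\\0&\Psi''\end{pmatrix},\qquad
\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix}.
\]
Differentiating \eqref{eq:birk} gives $\dot g_+g_+^{-1}=(\Psi_t)_{\ge0}$ and $\dot g_-g_-^{-1}=-(\Psi_t)_{<0}$, where the subscripts select powers of $z$. From the first equation at $z=0$, and from the constant term of $\dot\LL_t=-[(\Psi_t)_{<0},\LL_t]$, we get
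\[
\dot g_1=\Psi'g_1,\qquad\dot g_2=\Psi''g_2,\qquad\dot X=v\beta-\alpha w,\qquad\dot Y=\beta v-w\alpha.
\]

These equations preserve the form \eqref{eq:lax}. Indeed, $uv=wv=0$ gives $u\dot Xv=0$, so $uXv=G$ and $wXv=1$ for all $t$. Then
\[
\frac{d}{dt}(wX^2v)=w\dot XXv+wX\dot Xv=-w\alpha+\beta v=\dot Y.
\]
Thus $Y=J(X)$ and $\LL_t=\LL(X;z)$.

We now compute $\nabla H_\Phi$ at $X$, taking into account that $w$ and $J$ in \eqref{eq:lax} are functions of $X$. We have
\[
dH_\Phi=\Tr(\Psi'dX)-\Tr(\Psi''dJ)+\Tr(\alpha\,dw),
\]
where $dw=-w\,dX\,vw$ and $dJ=w(dX\,X+X\,dX)v-w\,dX\,vJ$. Hence
\[
\nabla H_\Phi(X)=\Psi'-\Theta,\qquad\Theta=Xv\Psi''w+v\Psi''wX+v(w\alpha-J\Psi'')w.
\]
The matrix $\Theta$ satisfies $u\Theta=G\Psi''G^{-1}u$, $\Theta v=v\Psi''$ and $\Theta(\ker u)\subset\im v$. So it lies in $\pp_k$ and has diagonal blocks $G\Psi''G^{-1},0,\Psi''$.

Let $p\in\PP_k$ be the block diagonal factor in \eqref{eq:main}. Then $p^{-1}\dot p=-\diag(G\Psi''G^{-1},0,\Psi'')$, so $p^{-1}\dot p+\Theta$ lies in the nilradical of $\pp_k$. This nilradical is $\PP_k$-stable and is contained in $\bb$. For $g=pg_1$ we obtain
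\[
\dot gg^{-1}=p(p^{-1}\dot p+\Psi')p^{-1}\equiv p\,\nabla H_\Phi(X)\,p^{-1}=\nabla H_\Phi(gL_0g^{-1})\pmod{\bb},
\]
and Lemma \ref{lem:aks} gives the solution formula. Finally, $L(t)$ is $\PP_k$-conjugate to $X$, and $\LL(X;z)$ is conjugate to $\LL(L_0;z)$. So $D$ is conserved.
\end{proof}

\begin{Th}\label{th:family}
For every $1\le k\le n/2$ the family $\F_k$ is commutative and complete. It contains the Toda Hamiltonian and the integrals $H_{1,2},\dots,H_{k,2},H_{k,3}$. The flow of each of its generators is given by Lemma \ref{lem:qr} or by Theorem \ref{th:qr}.
\end{Th}

\begin{proof}
The coefficients of $D$ commute with each other by the last statement of Theorem \ref{th:qr}. All other pairs of generators commute by Lemma \ref{lem:cas} and part 2 of Lemma \ref{lem:aks}. Completeness and the inclusion $H_{k,3}\in\F_k$ were proved in Proposition \ref{prop:ind}.
\end{proof}

\section{Flows of the Chernyakov--Sorin family}\label{sect:cs}

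We say that $H_{k,m}$ has an \emph{elementary QR-solution} if for every $L_0\in Symm_n$ with $\Delta_k(L_0)\ne0$ there are constant real matrices $Y_1,\dots,Y_s$ such that, for small $|t|$, the trajectory through $L_0$ is
\[
Q(t)L_0Q(t)^T,\qquad e^{tY_1}\cdots e^{tY_s}=R(t)Q(t).
\]
The matrices $Y_i$ may depend on $L_0$ in any way.

\begin{Th}\label{th:class}
Let $1\le k\le n/2$ and $m\ge2$.
\begin{enumerate}
\item $H_{k,m}$ has an elementary QR-solution if and only if $m=2$, or $k=1$, or $(n,k)=(4,2)$.
\item $H_{k,m}$ is Liouville integrable if and only if $m\le3$, or $k=1$, or $n-k\le3$.
\end{enumerate}
\end{Th}

The proof occupies the rest of this section.

\subsection{The integrable cases}

Lemma \ref{lem:qr} solves the flow of $H_{k,2}$, and Theorem \ref{th:family} gives integrability for $m\le3$.

If $k=1$, then $H_{1,m}$ is a polynomial in the coefficients of $\chi_0$ and $\chi_1$ by Remark \ref{rem:k1}. If $(n,k)=(4,2)$, then by \eqref{eq:nf} $H_{2,m}$ is an invariant polynomial of two $2\times2$ matrices $J,C$. It is therefore a polynomial in $\Tr J$, $\det J$, $\Tr C$, $\det C$, $\Tr JC$, and hence in the coefficients of $\omega_2=\det(\mu-J)$ and $\chi_0=\det(\mu^2-\mu J-C)$.

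In both cases $H_{k,m}\in\F_k$, and the coefficients in question are conserved. So each trajectory of $H_{k,m}$ is a trajectory of a linear combination of them, and Lemma \ref{lem:qr} applies.

It remains to treat $n-k=3$. Let $\F'\subset\F_k$ be generated by the coefficients of all the listed polynomials except $D$. It commutes with $H_{k,m}$ by Lemmas \ref{lem:aks} and \ref{lem:cas}, and it contains the coefficients of $D(\mu,0)=(-1)^k\chi_0(\mu)\omega_k(-\mu)$. Two elements of $\mathcal D$ that agree at $\eta=0$ differ by a multiple of $y-\mu^3$ of total degree at most $3$, that is, by a constant multiple. So $\F'$ contains at least $\nu_n-1$ independent functions. If $H_{k,m}$ is independent of $\F'$, it completes $\F'$. Otherwise it commutes with all of $\F_k$.

\subsection{Equations in the eigenbasis}

The gradient of $\log\Delta_k(X)$ is $v(uXv)^{-1}u\in\bb$. Hence the Hamiltonian field of $H=H_{k,m}$ equals $H\xi$, where
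\[
\xi(L)=[M\nabla\log\Delta_k(L^m),L].
\]
Where $H$ is finite and nonzero, the two flows differ only by a constant rescaling of time on each trajectory.

Write $X=g\Lambda g^{-1}$ with $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. Let $A=ug$ have columns $a_i$, and let $B=g^{-1}v$ have rows $b_i$. The pairs $(A,B)$ that occur are exactly the pairs of rank $k$ with $AB=0$; we call them pairs \emph{of type} $(n,k)$. They form an irreducible variety with Zariski dense real points. Put
\[
W=(A\Lambda^mB)^{-1},\qquad c(\lambda,\mu)=\frac{\lambda^m-\mu^m}{\lambda-\mu},\qquad N(\mu)=\sum_ic(\lambda_i,\mu)a_ib_i.
\]
Since $\nabla\log\Delta_k(X^m)=\sum_{i+j=m-1}X^ivWuX^j$, the proof of part 3 of Lemma \ref{lem:aks} shows that the trajectories of $\xi$ are the curves $Q\Lambda Q^T$, where $g=RQ$ solves
\begin{equation}\label{eq:g}
\dot g=g\Omega,\qquad\Omega_{ij}=c(\lambda_i,\lambda_j)\,b_iWa_j.
\end{equation}
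This system is invariant under left multiplication of $g$ by $\PP_k$. It gives $\dot A=A\Omega$ and $\dot B=-\Omega B$, that is,
\begin{equation}\label{eq:ab}
\dot a_i=N(\lambda_i)Wa_i,\qquad\dot b_i=-b_iWN(\lambda_i).
\end{equation}
Conversely, every solution of \eqref{eq:ab} lifts to a solution of \eqref{eq:g}.

We shall reduce $k\ge2$ to $k=2$ by sending eigenvalues to infinity. Let $I$ be the set of the last $k-2$ indices, let $F$ be the set of the others, and put $\varepsilon_i=1/\lambda_i$ for $i\in I$.

\begin{lemma}\label{lem:inf}
Every real pair $(A_F,B_F)$ of type $(n-k+2,2)$ extends to a real pair of type $(n,k)$ of the form
\begin{equation}\label{eq:ext}
A=\begin{pmatrix}A_F&0\\A'&1_{k-2}\end{pmatrix},\qquad B=\begin{pmatrix}B_F&B'\\0&1_{k-2}\end{pmatrix}.
\end{equation}
Suppose that $W_F=(A_F\Lambda_F^mB_F)^{-1}$ exists. Then $W$ and $\Omega$, as functions of $(A,B,\Lambda_F,\varepsilon)$, are regular at this pair and $\varepsilon=0$. Their values there are $\diag(W_F,0)$ and $\diag(\Omega_F,0)$, where $\Omega_F$ is the matrix \eqref{eq:g} of $(A_F,B_F)$. For $i\in I$, $j\in F$ the row $c(\lambda_i,\lambda_j)b_iW$ is regular and vanishes there.
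\end{lemma}

\begin{proof}
We need $A_FB'=0$, $A'B_F=0$ and $A'B'=-1$. This is possible because $\dim(\ker A_F/\im B_F)=n-k-2\ge k-2$.

Let $A_I$ and $B_I$ be the columns of $A$ and the rows of $B$ with indices in $I$. Then
\[
\begin{pmatrix}\sum_{i\in F}\lambda_i^ma_ib_i&A_I\\ B_I&-\Lambda_I^{-m}\end{pmatrix}^{-1}
=\begin{pmatrix}W&WA_I\Lambda_I^m\\ \Lambda_I^mB_IW&\Lambda_I^mB_IWA_I\Lambda_I^m-\Lambda_I^m\end{pmatrix}.
\]
The matrix inverted on the left is regular and invertible at our point. So the four blocks on the right are regular there, and $W=\diag(W_F,0)$. It remains to note that the following are polynomials in $\Lambda_F,\varepsilon$ that vanish at $\varepsilon=0$: the function $c(\lambda_i,\lambda_j)\varepsilon_i^m$ for $i\in I$, $j\in F\cup\{i\}$, and the function $c(\lambda_i,\lambda_j)\varepsilon_i^m\varepsilon_j^m$ for $i,j\in I$.
\end{proof}

Both obstructions come from type $(5,2)$, for which we now fix notation. Let $m\ge3$, let $\lambda_1,\dots,\lambda_5$ be distinct and positive, and put $\chi(\mu)=\prod_{i\le5}(\mu-\lambda_i)$. For polynomials $\varphi$ and $f$ put
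\[
\ell^\varphi(f)=\sum_{i\le5}\frac{\varphi(\lambda_i)f(\lambda_i)}{\chi'(\lambda_i)},\qquad\ell=\ell^{\mu^m},\qquad\ell_j=\ell(\mu^j).
\]
Then $\ell^{\mu^a}(\mu^j)=h_{a+j-4}(\lambda_1,\dots,\lambda_5)$, where $h_i$ is the complete symmetric polynomial, equal to zero for $i<0$. By the Jacobi--Trudi formula, $\ell_1^2-\ell_0\ell_2$ is the Schur polynomial of shape $(m-3,m-3)$. So
\begin{equation}\label{eq:schur}
\ell_1^2-\ell_0\ell_2>0.
\end{equation}
Since $AB=0$, the $2\times2$ matrix $P(\mu)=\chi(\mu)A(\mu-\Lambda)^{-1}B=\sum_jP_j\mu^j$ has degree at most $3$. We have $P(\lambda_i)=\chi'(\lambda_i)a_ib_i$, so $A\varphi(\Lambda)B=\ell^\varphi(P)$. As $\ell^1$ vanishes on polynomials of degree at most $3$,
\begin{equation}\label{eq:N}
N=\theta P+\widehat P,\qquad
\theta(\mu)=\sum_{i\le5}\frac{c(\lambda_i,\mu)}{\chi'(\lambda_i)},\qquad
\widehat P(\mu)=\ell\left(\frac{P(\cdot)-P(\mu)}{\cdot-\mu}\right).
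\end{equation}

\subsection{Elliptic trajectories}

\begin{Prop}\label{prop:ell}
If $m\ge3$, $k\ge2$ and $(n,k)\ne(4,2)$, then $H_{k,m}$ has no elementary QR-solution.
\end{Prop}

\begin{proof}
Suppose that a trajectory with simple spectrum is given by an elementary formula. Then the row space of $A(t)$ and the column space of $B(t)$ are defined over a field generated over $\C$ by $t$ and finitely many exponentials $e^{at}$. This field is purely transcendental, so a curve of genus one has no nonconstant points over it. We shall find a real trajectory for which the two subspaces determine, by rational formulas, a nonconstant point of such a curve.

\emph{Type $(5,2)$.} Consider the quadratic form $\Gamma(x)=\det(\sum_{j=0}^3x_jP_j)$ on $\C^4$. It lies in the five-dimensional space $\mathcal Q$ of forms that vanish at the five points $(1,\lambda_i,\lambda_i^2,\lambda_i^3)$. Every nondegenerate form in $\mathcal Q$ comes from a complex pair $(A,B)$. Indeed, it is equivalent to the determinant on $2\times2$ matrices, which gives the $P_j$, and the singular matrices $P(\lambda_i)/\chi'(\lambda_i)$ factor as $a_ib_i$.

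Let $\delta=\det(P_0,P_1,P_2,P_3)$, where the $P_j$ are regarded as vectors in $\C^4$. Then $\delta^2$ is a nonzero constant times the discriminant of $\Gamma$. A change of bases in the two subspaces replaces $(\Gamma,\delta)$ by $(a\Gamma,a^2\delta)$ for a scalar $a$. So the subspaces determine a point of the double cover of $\mathbb P(\mathcal Q)$ branched along the discriminant.

Since $\omega_2$ and $H$ are conserved, so are the ratios of the four quantities
\begin{equation}\label{eq:four}
\det(A\varphi(\Lambda)B)=\Gamma\bigl(\ell^\varphi(1),\dots,\ell^\varphi(\mu^3)\bigr),\qquad\varphi=\mu,\ \mu^2,\ \mu^2+\mu,\ \mu^m.
\end{equation}
These are linear in $\Gamma$. The first three vanish exactly when $\Gamma$ vanishes on the subspace $x_0=x_1=0$. In that case $\Gamma(1,\mu,\mu^2,\mu^3)$ has degree at most $4$ and five roots, so it is zero. It follows that $\Gamma$ is a combination of $x_0x_3-x_1x_2$ and $x_0x_2-x_1^2$. By \eqref{eq:schur}, the common kernel of the four linear forms is spanned by
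\[
\Gamma_*=x_0x_3-x_1x_2+c_*(x_0x_2-x_1^2)
\]
for some $c_*$. This form is nondegenerate. Thus $[\Gamma(t)]$ stays on a line through $[\Gamma_*]$.

The five points are in general linear position, and $\mathcal Q$ cuts them out as a reduced scheme. By Bertini's theorem a generic quadric of $\mathcal Q$ meets the smooth quadric $\Gamma_*=0$ in a smooth curve. A pencil of quadrics in $\mathbb P^3$ with a smooth base curve has four distinct singular members \cite{Reid}. So for generic $(A,B)$ the double cover of our line has genus one.

It remains to check that the point moves. By \eqref{eq:ab} and \eqref{eq:N}, the equation $\dot P=\widehat PWP-PW\widehat P$ holds at the five points $\lambda_i$, where
\[
\widehat P=\ell_0(P_3\mu^2+P_2\mu+P_1)+\ell_1(P_3\mu+P_2)+\ell_2P_3.
\]
The terms of degrees $5$, $4$ and $3$ on the right side cancel. So the equation holds identically, and $\dot P_3=0$. For $2\times2$ matrices,
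\[
\Tr\bigl(\adj Z\,(XWY-YWX)\bigr)=\mathrm{const}\cdot\det W\cdot\det(Z,X,W^{-1},Y)
\]
with a nonzero constant. Indeed, multiplying $X,Y,Z$ on the left by $W$ reduces this to $W=1$, where $\Tr(Z[X,Y])$ is a volume form on $\gl_2/\C1$. Taking $Z=P_3$, $X=\widehat P(0)$, $Y=P_0$ and $W^{-1}=\sum_j\ell_jP_j$, we obtain
\[
\frac d{dt}\Tr(\adj P_3\,P_0)=\mathrm{const}\cdot(\ell_1^2-\ell_0\ell_2)\,\delta\det W\ne0.
\]
Here $\Tr(\adj P_3\,P_0)$ is the coefficient of $x_0x_3$ in $\Gamma$. The coefficient $\det P_3$ of $x_3^2$ is constant and generically nonzero. So $[\Gamma(t)]$ is not constant.

\emph{Type $(6,3)$.} A change of bases brings a generic pair to the form \eqref{eq:ext}. Let $\Gamma$ and $\delta$ be those of $(A_F,B_F)$. By the Cauchy--Binet formula,
\[
\det(A\varphi(\Lambda)B)=\sum_{|T|=3}z_T\prod_{i\in T}\varphi(\lambda_i),\qquad z_T=\det A_T\det B_T.
\]
Since $\ker A=\im B$, duality of Pl\"ucker coordinates gives $z_{T^c}=-z_T$. Moreover $z_{\{i,j,6\}}$ equals the product $z_{\{i,j\}}$ for $(A_F,B_F)$, which is the value of $\Gamma$ at a fixed vector.

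Hence, for the four polynomials $\varphi$ in \eqref{eq:four}, the quantities $\det(A\varphi(\Lambda)B)/\varphi(\lambda_6)$ are linear forms in $\Gamma$. Their ratios are conserved, and they tend to the forms \eqref{eq:four} as $\lambda_6\to\infty$. For large $\lambda_6$ their common kernel is therefore spanned by a nondegenerate form. By Lemma \ref{lem:inf} the velocity of $[\Gamma]$ tends to its velocity in type $(5,2)$, so it is generically nonzero. The same argument now gives a moving point on a curve of genus one.

\emph{Other types.} Each remaining type is a sum of $(5,2)$ or $(6,3)$ and copies of $(2,1)$ and $(1,0)$. Take $A$ and $B$ block diagonal accordingly, with distinct positive eigenvalues and generic blocks. Then $H$ is finite and nonzero, and \eqref{eq:ab} splits into the systems of the blocks. The subspaces of the first block are coordinate projections of those of $(A,B)$, so the obstruction persists.
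\end{proof}

\subsection{Non-integrability}

\begin{Prop}\label{prop:non}
If $m\ge4$, $k\ge2$ and $n-k\ge4$, then $H_{k,m}$ is not Liouville integrable.
\end{Prop}

\begin{proof}
We construct a solution of \eqref{eq:g} and show that its variational equation contradicts Lemma \ref{lem:mr} of the appendix.

\emph{Step 1: a solution of type $(5,2)$ with $P(\mu)$ of rank one.} Since $m\ge4$, we have $\ell_0>0$. Divide $\ell$, $\theta$ and the operation $f\mapsto\widehat f$ of \eqref{eq:N} by $\ell_0$, keeping their names. Put
\[
s=\mu-\ell(\mu),\qquad d=\ell(s^2),\qquad e=\ell(s^3)/d,\qquad p=s^2-es-d.
\]
Here $d\ne0$ by \eqref{eq:schur}. We have $\ell(1)=1$ and $\ell(s)=\ell(p)=\ell(sp)=0$. For a constant $\sigma$ and a function $\tau(t)$, define the column $x$ and the row $y$ by
\[
x=(1,\ s)^T,\qquad y=(1+\sigma p,\ s/d+\tau p).
\]
Then $\ell(xy)$ is the unit matrix and
\[
\widehat y=\bigl(\sigma(s-e),\ 1/d+\tau(s-e)\bigr),\qquad\widehat{xy}=x\widehat y+E_{21},
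\]
where $E_{21}$ is the matrix unit. We look for a solution of \eqref{eq:ab} in the form
\[
a_i=\beta_i\,\gamma\,x(\lambda_i),\qquad b_i=\frac{y(\lambda_i)\,\tilde\gamma}{\beta_i\,\ell_0\,\chi'(\lambda_i)},
\]
with nonzero scalars $\beta_i(t)$ and matrices $\gamma(t),\tilde\gamma(t)\in GL_2$. Then $AB=0$ and $W^{-1}=\gamma\tilde\gamma$. By \eqref{eq:N},
\begin{equation}\label{eq:rho}
N=\gamma(x\rho+E_{21})\tilde\gamma,\qquad
\rho=\theta y+\widehat y=\Bigl(\theta+\sigma\zeta,\ \frac{1+\theta s}{d}+\tau\zeta\Bigr),
\end{equation}
where $\zeta=\theta p+s-e$.

The equations for $a_i$ hold if $\gamma=e^{tE_{21}}$ and $\dot\beta_i=(\rho x)(\lambda_i)\beta_i$. The equations for $b_i$ then hold if
\begin{equation}\label{eq:y}
\dot y+y(\dot{\tilde\gamma}\tilde\gamma^{-1}+E_{21})=(\rho x)y-(yx)\rho.
\end{equation}
The right side equals
\[
(\widehat y_2y_1-\widehat y_1y_2)\,(s,-1)=(\tau s+r)\,(s,-1),\qquad r=1/d-\sigma-e\tau.
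\]
Equation \eqref{eq:y} can be solved for $\tilde\gamma$ as soon as each of its components holds modulo the span of the polynomials $y_1,y_2$. Modulo this span we have $1\equiv-\sigma p$, $s\equiv-d\tau p$ and $s^2\equiv drp$. So the right side is congruent to $(0,(d\tau^2+\sigma r)p)$, while $\dot y=(0,\dot\tau p)$. The only remaining condition is
\[
\dot\tau=q(\tau):=d\tau^2-e\sigma\tau+\sigma(1/d-\sigma).
\]
Fix a real $\sigma\ne0$ for which $q$ has distinct nonzero roots $\tau_\pm$, and a real nonconstant solution $\tau(t)$.

\emph{Step 2: a linear system with a parameter.} For real $\lambda$ consider the system
\begin{equation}\label{eq:nve}
\dot\psi=N(\lambda)W\psi,\qquad\psi\in\C^2,
\end{equation}
along this solution. Evaluate all polynomials at $\mu=\lambda$, assume $s\ne0$, and write $\psi=\gamma\,(fx+f_0(1,0)^T)$. By \eqref{eq:rho},
\begin{equation}\label{eq:f}
\dot f_0=0,\qquad q(\tau)\,\partial_\tau f=(\rho x)f+\rho_1f_0,
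\end{equation}
where
\[
\rho_1=\theta+\sigma\zeta,\qquad\rho x=\rho_1+s(1+\theta s)/d+s\zeta\tau.
\]
The homogeneous equation has the solution $E=(\tau-\tau_+)^{\kappa_+}(\tau-\tau_-)^{\kappa_-}$, with
\[
\kappa_\pm=\frac{(\rho x)|_{\tau=\tau_\pm}}{q'(\tau_\pm)},\qquad\kappa:=\kappa_++\kappa_-=\frac{s\zeta}d.
\]
The function $\theta$ is a polynomial in $\lambda$. If $\theta=0$ then $\deg\zeta=1$, and otherwise $\deg\zeta=\deg\theta+2$. In both cases $\rho_1$ is a nonzero polynomial, and $s\zeta$ has greater degree than the other terms of $\rho x$. So $\kappa_+,\kappa_-,\kappa$ are nonconstant polynomials in $\lambda$. For all but countably many $\lambda$ we thus have $\rho_1\ne0$ and $\kappa_+,\kappa_-,\kappa\notin\Q$. Call these values \emph{admissible}.

For admissible $\lambda$, equation \eqref{eq:f} with $f_0=1$ has no solution rational in $\tau$. Indeed, a pole can occur only at $\tau_\pm$, and its order would be $-\kappa_\pm$. A polynomial solution would be nonzero, and comparing leading terms shows that its degree would be $\kappa$.

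The Galois group of \eqref{eq:f} over $\C(\tau)$ acts by $E\mapsto aE$, $f\mapsto f+bE$. So it lies in the affine group $\mathrm{Aff}=\C\rtimes\C^*$. It maps onto $\C^*$ because $E$ is transcendental. A proper algebraic subgroup with this property is a torus. It would fix some solution $f+bE$, which would then be rational. Hence the Galois group is $\mathrm{Aff}$.

\emph{Step 3: extension of the base field.} Let $\K\supset\C(\tau)$ be a differential field of meromorphic germs in $t$, of finite transcendence degree and independent of $\lambda$. We claim that for some admissible $\lambda$ the Galois group of \eqref{eq:f} over $\K$ is still $\mathrm{Aff}$.

Take $\nu>\operatorname{trdeg}(\K/\C(\tau))$ admissible values such that $1,\kappa^{(1)},\dots,\kappa^{(\nu)}$ are linearly independent over $\Q$. No nontrivial monomial in the corresponding $E^{(j)}$ is rational in $\tau$. So the joint Galois group over $\C(\tau)$, a subgroup of $\mathrm{Aff}^\nu$, maps onto $(\C^*)^\nu$. Its intersection with $\C^\nu$ is stable under this torus, so it is a coordinate subspace. This subspace contains the commutator subgroup and hence projects onto every coordinate. The joint group is therefore $\mathrm{Aff}^\nu$.

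Thus the $2\nu$ functions $E^{(j)},f^{(j)}$ are algebraically independent over $\C(\tau)$, and over $\K$ they have transcendence degree greater than $\nu$. So some pair $E^{(j)},f^{(j)}$ is independent over $\K$, which proves the claim.

\emph{Step 4: the variational equation in type $(n,k)$.} Suppose that $H_{k,m}$ is Liouville integrable. Among the Hamiltonian fields of $\nu_n$ independent commuting integrals, $\lfloor n^2/4\rfloor=\dim Symm_n-\nu_n$ are generically independent. These fields and $\xi$ commute pairwise and annihilate the integrals.

Let $\mathcal Z=SO_n(\C)\times\C^n$, with coordinates $(Q,\Lambda_F,\varepsilon)$. The rational map $Q\Lambda Q^{-1}$ from $\mathcal Z$ to complex symmetric matrices is dominant and generically finite, so the integrals and the fields lift to $\mathcal Z$. The lift of $\xi$ is induced by \eqref{eq:g} through the \'etale map $SO_n(\C)\to B_-\backslash GL_n(\C)$.

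We have $|F|=n-k+2\ge6$. Extend the solution of Step 1 to type $(|F|,2)$ by zero columns and rows. Then extend its initial value to type $(n,k)$ by Lemma \ref{lem:inf}, and put $\varepsilon=0$. Since $\Omega=\diag(\Omega_F,0)$, the form \eqref{eq:ext} is preserved. We obtain a real solution $g(t)=R(t)Q(t)$ of \eqref{eq:g} along which the lifted field is regular. It does not depend on $\lambda=\lambda_6$. Let $\K$ be the differential field generated over $\C$ by $t$, $\tau$ and the entries of $g$ and $Q$. It has finite transcendence degree.

We show that \eqref{eq:nve} is a subquotient of the variational equation over $\K$. Consider the variations with $\Lambda_F$ and $\varepsilon=0$ fixed; they form a subsystem. Near our solution, choose $\alpha,\beta\in GL_k$ depending regularly on $g$ and equal to $1$ on the solution, such that $(\alpha A,B\beta)$ has the form \eqref{eq:ext}. We may take them to depend only on $A_I$ and $B_I$. The matrix $\Omega$ is unchanged by this normalization, and $A_I,B_I$ are constant in time at $\varepsilon=0$. So by Lemma \ref{lem:inf} the resulting pair $(A_F,B_F)$ satisfies \eqref{eq:ab} in type $(|F|,2)$.

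The sixth column of $A_F$ vanishes on our solution. By \eqref{eq:ab}, its variation $\psi$ therefore satisfies \eqref{eq:nve}. Left multiplication of $g$ by $B_-$ does not change the row space of $A_F$, so it keeps this column zero. Hence $\psi$ is a linear map on the tangent space of $B_-\backslash GL_n$, with coefficients in $\K$. It is onto $\C^2$, as one sees by varying the first two entries of the sixth column of $g$.

So the Galois group of \eqref{eq:nve} over $\K$ is a quotient of that of the variational equation on $\mathcal Z$. By Lemma \ref{lem:mr} its identity component is abelian for every $\lambda$. But \eqref{eq:nve} is equivalent to \eqref{eq:f} over $\K$, and $\mathrm{Aff}$ is connected and nonabelian. This contradicts Step 3.
\end{proof}

Propositions \ref{prop:ell} and \ref{prop:non} complete the proof of Theorem \ref{th:class}.

\section{Conclusions and remarks}\label{sect:concl}

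\subsection{The role of the spectral parameter}

For $k\ge2$ and $n\ge5$ the family $\F_k$ contains $H_{k,3}$, which has no elementary QR-solution. So the Birkhoff factorization in Theorem \ref{th:qr} cannot be replaced by finitely many matrix exponentials. For $(n,k)=(4,2)$ the polynomial $D$ is determined by $D(\mu,0)$, and $\F_2$ is the second commutative family described in \cite{EFS,CS}.

\subsection{Further questions}

Proposition \ref{prop:non} concerns rational integrals on the whole of $Symm_n$. It does not exclude smooth integrals, or additional integrals on special Poisson subvarieties, such as a single level of the trace. Likewise, Proposition \ref{prop:ell} produces non-elementary trajectories without describing all of them. We have not treated corner minors of order $k>n/2$, which by Jacobi's formula correspond to negative powers of $L$. It would also be interesting to find analogues of the matrix \eqref{eq:lax} for other simple Lie algebras, and to quantize $\F_k$ as was done for $\F_1$ in \cite{T}.

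\appendix
\section{The Galois obstruction to integrability}

The next lemma is the theorem of Morales-Ruiz and Ramis \cite{MR}, in the non-Hamiltonian form of Ayoul and Zung \cite{AZ}. We recall their argument in order to make the base field explicit. Only $\xi$ has to be regular along the trajectory.

\begin{lemma}\label{lem:mr}
Let $\xi$ be a rational vector field on a smooth irreducible complex variety $\mathcal Z$ of dimension $d$. Suppose that there are $a$ independent rational functions and $d-a$ generically independent rational vector fields, such that these fields and $\xi$ commute pairwise and annihilate the functions. Let $z(t)$ be a germ of a trajectory along which $\xi$ is regular. Let $\K\supset\C$ be a differential field of meromorphic germs that contains the coordinates of $z(t)$. Then the Galois group over $\K$ of the variational equation along $z(t)$ has abelian identity component.
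\end{lemma}

\begin{proof}
On $T^*\mathcal Z$, the functions and the symbols of the fields are $d$ independent rational integrals in involution of the cotangent lift of $\xi$. Choose \'etale coordinates near $z(0)$, and expand the numerator and the denominator of each integral at $(z(t),0)$. The ratio of the terms of lowest order is a rational integral of the variational equation of the lift, with coefficients in $\K$. These ratios are in involution. By Ziglin's lemma \cite{Z}, they become independent after the original integrals are replaced by suitable polynomials in them.

So the Galois group, acting on the $2d$-dimensional symplectic space of solutions, has $d$ independent rational invariants in involution. An algebraic subgroup of $Sp_{2d}(\C)$ with this property has abelian identity component \cite{MR}. Finally, the variational equation of the lift is the direct sum of the original one and its dual, so the two have the same Galois group.
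\end{proof}

\end{document}
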